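\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{{\bf H}}
\newcommand{\R}{{\bf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{Pr\'ekopa's theorem and Brunn's concavity principle\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Pr\'ekopa theorem and a sharp Brunn concavity principle in the hyperbolic space $\HH^N$, $N\ge3$, with no loss due to curvature. They apply to a class of functions which contains all convex nondecreasing functions of distances to points moving along geodesics. For this class both results are false in $\HH^2$. In particular, for $N\ge3$:
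\begin{itemize}
\item the convolution of two radial log-concave functions on $\HH^N$ is log-concave;
\item if the centers of a family of balls move along geodesics and their radii vary concavely, then the volume radius of their intersection is concave.
\end{itemize}
\end{abstract}

\section{Introduction}

Many concavity results in Euclidean space go back to the following two facts.
\begin{itemize}
\item[(a)] (Brunn's principle.) Let $\Omega\subset\R^N\times\R$ be compact and convex. Then the radius of the ball having the same volume as the section $\Omega(t)=\{y\mid (y,t)\in\Omega\}$ is concave in $t$, on the interval where the section is nonempty.
\item[(b)] (Pr\'ekopa's theorem \cite{P}.) If $\Phi$ is convex on $\R^N\times\R^k$, then $t\mapsto\int_{\R^N}e^{-\Phi(y,t)}\,dy$ is log-concave.
\end{itemize}
For instance, (b) shows that convolution preserves log-concavity. Brascamp and Lieb \cite{BL} deduced from it the log-concavity of the first Dirichlet eigenfunction of a convex domain.

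With geodesic convexity in place of convexity, both facts are false in $\HH^N$. Indeed, if $K$ is a half-space, then $\{(y,x)\mid y\in K,\ d(x,y)\le1\}$ is convex. The volume of its section over $x$ depends only on the signed distance from $x$ to $\partial K$. One of its superlevel sets consists of the points of $K$ at distance at least $1/2$ from $\partial K$, and this set is not convex. The conclusion of Brascamp and Lieb fails as well \cite{Shih}.

Several substitutes are known. The Riemannian Pr\'ekopa--Leindler inequality of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} contains distortion coefficients, which in negative curvature destroy log-concavity. Assouline and Klartag \cite{AK} removed this loss in $\HH^2$ by using horocycles instead of geodesics. Li and Xu \cite{LX} developed a Brunn--Minkowski theory for horospherically convex bodies, based on interpolation of horospherical support functions. The closest result to ours is the Pr\'ekopa type inequality of Berman and Berndtsson \cite{BB} for symmetric spaces of \emph{complex} Lie groups. It rests on Berndtsson's theorem for plurisubharmonic functions \cite{B} (see also \cite{DZZ}), and among hyperbolic spaces it applies only to $\HH^3=SL(2,{\bf C})/SU(2)$. Particular functions have been treated by PDE methods, such as the heat kernel \cite{IST} and certain first eigenfunctions \cite{DENW,IST,ZZ}.

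This leaves the question whether (a) and (b) hold in $\HH^N$, for geodesic motions and without loss, when the convex function is built from distance functions. To our knowledge nothing of this kind was known for $N\ge4$, and no sharp form of (a) was known for $N=3$. We answer the question in every dimension. The answer is positive exactly when $N\ge3$.
\medskip

We fix some notation. The space $\HH^N$ has curvature $-1$, distance $d$ and a base point $o$. We write $B(x,R)$ for the closed ball and $|K|$ for the volume of $K$. Set
\[
n:=N-1,\qquad I(r):=|B(o,r)|=|{\bf S}^n|\int_0^r\sinh^n u\,du,\qquad \rad K:=I^{-1}(|K|)\in[0,\infty].
\]
We call $\rad K$ the \emph{volume radius} of $K$. Geodesics have constant speed and may be constant. A function $F\ge0$ is \emph{log-concave} if
\[
F(c(\lambda))\ge F(c(0))^{1-\lambda}F(c(1))^\lambda
\]
for all geodesics $c$ and all $\lambda\in(0,1)$, with the convention $0\cdot\infty=0$. Our first result is the counterpart of (b).

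\begin{theorem}\label{T1}
Let $N\ge3$. Let $\Psi:[0,\infty)^m\times\R^k\to(-\infty,\infty]$ be convex, lower semicontinuous and nondecreasing in each of its first $m$ variables. Then
\[
(x_1,\dots,x_m,t)\longmapsto\int_{\HH^N}\exp\bigl[-\Psi(d(y,x_1),\dots,d(y,x_m),t)\bigr]\,dy
\]
is log-concave on $(\HH^N)^m\times\R^k$.
\end{theorem}

\begin{corollary}\label{C1}
Let $N\ge3$ and $f(y)=\exp[-\Psi(d(y,x_1),\dots,d(y,x_m))]$, where $\Psi$ is as in Theorem~\ref{T1} with $k=0$. If $g:[0,\infty)\to[0,\infty)$ is nonincreasing and log-concave, then
\[
x\longmapsto\int_{\HH^N}f(y)\,g(d(x,y))\,dy
\]
is log-concave on $\HH^N$. In particular, the convolution of two radial log-concave functions is log-concave.
\end{corollary}
The heat kernel of $\HH^N$ is of the form $g(d(x,y))$ with such a $g$, by \cite[Corollary~1.3]{IST}. Hence the heat flow starting from a bounded $f$ as above is log-concave at all times.

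Theorem~\ref{T1} comes from a differential condition. For a smooth function $\Phi(y,t)$ on $\HH^N\times\R^k$, let $D^2\Phi$ be its Hessian on the product, and let $\nabla$, $\nabla^2$, $\Delta$ act on $y$. Let $Y\in T_y\HH^N$ and $\tau\in\R^k$. Let $Z$ be a skew-symmetric endomorphism of $T_y\HH^N$, and put $|Z|^2:=\frac12\sum_i|Ze_i|^2$ for an orthonormal basis $\{e_i\}$. Define
\begin{equation}\label{Q}
\begin{split}
Q[\Phi](Y,Z,\tau):={}&D^2\Phi\bigl((Y,\tau),(Y,\tau)\bigr)+2\langle ZY,\nabla\Phi\rangle\\
&+\frac1{N-2}\Bigl(|Z|^2\Delta\Phi-\sum_{i=1}^N\nabla^2\Phi(Ze_i,Ze_i)\Bigr).
\end{split}
\end{equation}

\begin{definition}
Let $N\ge3$. We denote by $\cA^\infty$ the class of smooth functions $\Phi$ such that $Q[\Phi]\ge0$ at every point and for all $Y,Z,\tau$. A function is \emph{admissible} if it is a locally uniform limit of functions in $\cA^\infty$.
\end{definition}

\begin{theorem}\label{T2}
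Let $N\ge3$, let $\Phi$ be admissible on $\HH^N\times\R$ and set $\Omega(t):=\{y\mid\Phi(y,t)\le0\}$.
\begin{itemize}
\item[{\rm(i)}] If $\Omega(0)$ and $\Omega(1)$ are nonempty, then
\begin{equation}\label{BM}
\rad\Omega(\lambda)\ge(1-\lambda)\rad\Omega(0)+\lambda\rad\Omega(1)\quad\mbox{for}\quad\lambda\in(0,1).
\end{equation}
\item[{\rm(ii)}] The function $t\mapsto\int_{\HH^N}e^{-\Phi(y,t)}\,dy$ is log-concave.
\end{itemize}
\end{theorem}
By Lemma~\ref{L21} below, this applies to $\Phi(y,t)=\Psi(d(y,x_1(t)),\dots,d(y,x_m(t)),t)$ whenever the $x_j$ are geodesics and $\Psi$ is a finite convex function on $\R^{m+1}$, nondecreasing in the first $m$ variables. A special case is the following.

\begin{corollary}\label{C2}
Let $N\ge3$. For $j$ in a nonempty index set, let $x_j:[0,1]\to\HH^N$ be a geodesic and let $R_j:[0,1]\to[0,\infty)$ be concave. Set $\Omega(t):=\bigcap_jB(x_j(t),R_j(t))$. If $\Omega(0)$ and $\Omega(1)$ are nonempty, then \eqref{BM} holds.
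\end{corollary}

The restriction on the dimension is necessary, even for points that do not move.

\begin{theorem}\label{T3}
There exist $x_1,\dots,x_4\in\HH^2$ and $L,t_0>0$ such that the intersections of two ellipses
\[
\Omega(t):=\{y\in\HH^2\mid d(y,x_1)+d(y,x_2)\le L-2t,\ \ d(y,x_3)+d(y,x_4)\le L+2t\}
\]
satisfy $|\Omega(0)|<\min\{|\Omega(t_0)|,|\Omega(-t_0)|\}$. Thus Theorem~\ref{T1} is false for $N=2$.
\end{theorem}

The proof of Theorem~\ref{T2} has three steps. We first bound the second variation of the \emph{area} of $\partial\Omega(t)$, using Bochner's formula twice on the boundary. This way of passing between concavity and Poincar\'e type inequalities follows \cite{BL,C,KM1,KM2}. We then show that $\cA^\infty$ is stable under spherical means, so that the bound persists for all inner parallel bodies. Finally we integrate over these bodies, matching their volumes in the manner of Henstock and Macbeath \cite{HM}. The negative curvature produces a loss in the first step and a gain in the third, and the isoperimetric inequality shows that the gain is at least as large.

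\begin{remark}\rm
(i) Inequality \eqref{BM} is sharp. Equality holds for a single ball whose center moves along a geodesic and whose radius is affine.

(ii) Busemann functions are admissible, as limits of normalized distance functions. The sum of two of them has tubes around a geodesic as sublevel sets. Hence the sets in Theorem~\ref{T2} need not be horospherically convex.

(iii) For $N=3$, the form $Q[\Phi](Y,Z,0)$ is a multiple of the Levi form of the lift of $\Phi$ to $SL(2,{\bf C})$. In that dimension Theorem~\ref{T1} can also be deduced from \cite{BB}. Condition $Q\ge0$ is modeled on this case, but our proof uses no complex structure.

(iv) The last assertion of Corollary~\ref{C1} remains true for $N=2$ (see the Appendix). We do not know whether Corollary~\ref{C2} does.
\end{remark}

Section~2 collects facts on convex bodies and on admissible functions. Theorems~\ref{T1} and \ref{T2} and their corollaries are proved in Section~3, and Theorem~\ref{T3} in Section~4. The Appendix deals with convolutions in the plane.

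\section{Preliminaries}

In Sections 2 and 3 we assume that $N\ge3$, that is, $n\ge2$.

\subsection{Convex bodies}

A \emph{convex body} is a compact convex subset of $\HH^N$ with nonempty interior. The volume and the boundary area of convex bodies are monotone under inclusion and continuous in the Hausdorff distance. The isoperimetric inequality \cite{S} states that
\begin{equation}\label{iso}
\mathrm{area}(\partial K)\ge I'(\rad K).
\end{equation}
Since $I'$ is log-concave, so is $I$.

Let $\Sigma$ be the smooth boundary of a convex body. We denote its outer normal by $\nu$, its second fundamental form by $\II$, its principal curvatures by $\kappa_i\ge0$, and we put $H:=\sum_i\kappa_i$. By the Codazzi equation, $T:=H\,\mathrm{Id}-\II$ is divergence free. By the Gauss equation, $T$ and the Ricci tensor of $\Sigma$ have in the principal directions the eigenvalues
\begin{equation}\label{gauss}
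T_i=H-\kappa_i,\qquad\Ric_i=\kappa_iT_i-(n-1).
\end{equation}

Suppose that $\Sigma$ moves with velocity $f\nu$, and let $\dot f$ be the derivative of $f$ along the motion. The enclosed volume $V$ and the area $A$ satisfy
\begin{equation}\label{var}
\begin{split}
V'&=\int_\Sigma f,\qquad\ \ V''=\int_\Sigma(Hf^2+\dot f),\\
A'&=\int_\Sigma Hf,\qquad A''=\int_\Sigma\bigl[\,|\nabla^\Sigma f|^2+(H^2-|\II|^2+n)f^2+H\dot f\,\bigr].
\end{split}
\end{equation}

The outer parallel hypersurface at distance $1$ has area
\[
\int_\Sigma\prod_i(\cosh1+\kappa_i\sinh1)\ge\int_\Sigma H.
\]
By monotonicity of the area, $\int_\Sigma H$ is therefore uniformly bounded for all $\Sigma$ contained in a fixed ball.

\subsection{Admissible functions}

Taking $Z=0$ in \eqref{Q}, we see that admissible functions are convex on $\HH^N\times\R^k$.

\begin{lemma}\label{L21}
\begin{itemize}
\item[{\rm(i)}] Let $\Phi_1,\dots,\Phi_m$ be admissible. Let $\Psi:\R^m\times\R^k\to\R$ be convex and nondecreasing in its first $m$ variables. Then $\Psi(\Phi_1,\dots,\Phi_m,t)$ is admissible. It belongs to $\cA^\infty$ if $\Psi$ is smooth and all $\Phi_j\in\cA^\infty$.
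\item[{\rm(ii)}] Let $x:\R\to\HH^N$ be a geodesic. If $\chi$ is smooth, convex, nondecreasing and constant near $0$, then $\chi(d(y,x(t)))\in\cA^\infty$. The function $d(y,x(t))$ is admissible.
\item[{\rm(iii)}] We have $Q[\cosh d(o,\cdot)](Y,Z,\tau)\ge e^{-d(o,y)}(|Y|^2+|Z|^2)$.
\end{itemize}
\end{lemma}
{\bf Proof.}
(i) Let $b$ be a positive semidefinite form, with eigenvalues $b_i$ and eigenvectors $e_i$. Since $|Ze_i|\le|Z|$, we have
\[
|Z|^2\tr b-\sum_ib(Ze_i,Ze_i)=\sum_ib_i(|Z|^2-|Ze_i|^2)\ge0.
\]
In the smooth case the chain rule thus gives $Q[\Psi(\Phi_1,\dots,\Phi_m,t)]\ge\sum_j\partial_j\Psi\,Q[\Phi_j]\ge0$. The general case follows by mollifying $\Psi$ and approximating the $\Phi_j$.

(ii) Consider a point where $u:=d(y,x(t))>0$. Let $\perp$ denote the component orthogonal to $\nabla u$, and let $v$ be the parallel transport of $\tau\dot x(t)$ to $y$. The second variation formula for the distance gives
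\[
D^2u\bigl((Y,\tau),(Y,\tau)\bigr)=\coth u\,(|Y^\perp|^2+|v^\perp|^2)-\frac{2\langle Y^\perp,v^\perp\rangle}{\sinh u}\ge\tanh u\,|Y^\perp|^2 .
\]
As $\nabla^2u(Y,Y)=\coth u\,|Y^\perp|^2$, the second line of \eqref{Q} equals
\[
\coth u\;\frac{(N-3)|Z|^2+|Z\nabla u|^2}{N-2}\ge\coth u\,|Z\nabla u|^2 .
\]
Moreover $\langle ZY,\nabla u\rangle=-\langle Y^\perp,Z\nabla u\rangle$. Hence $Q[u]\ge0$ where $u>0$. The computation in (i) now shows that $\chi(u)\in\cA^\infty$, and $u$ is a uniform limit of such functions.

(iii) Put $u=d(o,\cdot)$. Since $\nabla^2\cosh u=\cosh u\,\mathrm{Id}$, we get
\[
Q[\cosh u]\ge\cosh u\,(|Y|^2+|Z|^2)-2\sinh u\,|Y||Z|,
\]
and the assertion follows. \quad$\Box$

\subsection{Spherical means}

For $s\in\R$, let $M[\Phi](y,t,s)$ be the average of $\Phi(\exp_y(s\theta),t)$ over the unit vectors $\theta\in T_y\HH^N$. In the next lemma the radius $s$ is treated as one more parameter.

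\begin{lemma}\label{L22}
If $\Phi\in\cA^\infty$ on $\HH^N\times\R$, then $M[\Phi]\in\cA^\infty$ on $\HH^N\times\R^2$.
\end{lemma}
{\bf Proof.}
\emph{Step 1.} For a Killing field $\xi$ and $\tau\in\R$, define the differential operator
\[
P_{\xi,\tau}\Phi:=Q[\Phi](\xi,\nabla\xi,\tau).
\]
We claim that it commutes with $M$ for each fixed $s$.

Realize $\HH^N$ as the hyperboloid in $\R^{N,1}$. Let $e_0,\dots,e_N$ be a Lorentz orthonormal basis, with signs $\epsilon_0=-1$ and $\epsilon_i=1$ for $i\ge1$. Then $\xi(x)=\Xi x$ for some $\Xi\in\mathfrak{so}(N,1)$. Let $v\wedge w$ denote the Killing field $x\mapsto\langle w,x\rangle v-\langle v,x\rangle w$. Regarding vector fields as first order operators, set
\[
L_\xi:=\sum_{a,b=0}^N\epsilon_a\epsilon_b\,(\Xi e_a\wedge e_b)^2,\qquad c_\xi:=\frac12\sum_{a=0}^N\epsilon_a\langle\Xi e_a,\Xi e_a\rangle .
\]
Neither expression depends on the basis. To evaluate them at a point, we may therefore assume that this point is $e_0$.

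Any vector field $\eta$ satisfies $\eta^2\Phi=\nabla^2\Phi(\eta,\eta)+\langle\nabla_\eta\eta,\nabla\Phi\rangle$. Let $v=v_0e_0+v'$ with $v'$ tangent at $e_0$. At $e_0$, the pair $(\eta,\nabla_\eta\eta)$ equals
\[
(-v',0)\ \mbox{ for }\eta=v\wedge e_0,\qquad \bigl(v_0e_i,\ v_0(v'-\langle v',e_i\rangle e_i)\bigr)\ \mbox{ for }\eta=v\wedge e_i .
\]
Consequently
\begin{equation}\label{cas}
\sum_b\epsilon_b(v\wedge e_b)^2\Phi=v_0^2\Delta\Phi-\nabla^2\Phi(v',v')+(N-1)v_0\langle v',\nabla\Phi\rangle .
\end{equation}
Put $Y=\xi(e_0)$ and $Z=\nabla\xi(e_0)$. Then $\Xi e_0=Y$ and $\Xi e_i=Ze_i+\langle Y,e_i\rangle e_0$. Hence $c_\xi=|Z|^2-|Y|^2$, and \eqref{cas} yields
\[
L_\xi\Phi=\nabla^2\Phi(Y,Y)+|Y|^2\Delta\Phi-\sum_i\nabla^2\Phi(Ze_i,Ze_i)+(N-1)\langle ZY,\nabla\Phi\rangle .
\]
Since $\xi^2\Phi=\nabla^2\Phi(Y,Y)+\langle ZY,\nabla\Phi\rangle$, we arrive at
\[
P_{\xi,\tau}=(\xi+\tau\partial_t)^2+\frac1{N-2}\bigl(L_\xi-\xi^2+c_\xi\Delta\bigr).
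\]
By \eqref{cas} we also have $\Delta=-\frac12\sum_{a,b}\epsilon_a\epsilon_b(e_a\wedge e_b)^2$. So $P_{\xi,\tau}$ is a polynomial with constant coefficients in $\partial_t$ and Killing fields. Spherical means commute with isometries, and hence with Killing fields. This proves the claim.

\emph{Step 2.} Fix $(y,t,s)$, a pair $(Y,Z)$ at $y$, and $(\tau,\sigma)\in\R^2$. Let $\xi$ be the Killing field with $\xi(y)=Y$ and $\nabla\xi(y)=Z$. By Step~1,
\[
Q[M[\Phi]](Y,Z,(\tau,\sigma))=M[P_{\xi,\tau}\Phi]+2\sigma\,\partial_sM[(\xi+\tau\partial_t)\Phi]+\sigma^2\partial_s^2M[\Phi].
\]
Put $\gamma(s)=\exp_y(s\theta)$. The right-hand side is the average over $\theta$ of the value at $(\gamma(s),t)$ of
\[
P_{\xi,\tau}\Phi+2\sigma D^2\Phi\bigl((\xi,\tau),(\gamma',0)\bigr)+2\sigma\langle\nabla_{\gamma'}\xi,\nabla\Phi\rangle+\sigma^2\nabla^2\Phi(\gamma',\gamma').
\]
This expression is exactly $Q[\Phi](\xi+\sigma\gamma',\nabla\xi,\tau)$, which is nonnegative. \quad$\Box$

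\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We begin with two lemmas on smooth hypersurfaces. For $B=\mathrm{Id}$, the first one is the dimensional Brascamp--Lieb inequality (see \cite{KM1}).

\begin{lemma}\label{L31}
Let $\Sigma$ be a closed connected Riemannian $n$-manifold with $\Ric>0$ and total measure $A$. Let $B$ be a symmetric $2$-tensor such that $T_B:=(\tr B)\,\mathrm{Id}-B$ is divergence free. Then every $f\in C^\infty(\Sigma)$ satisfies
\[
\int_\Sigma\bigl((\tr B)^2-|B|^2\bigr)f^2\le\int_\Sigma\Ric^{-1}(T_B\nabla f,T_B\nabla f)+\frac{n-1}{nA}\Bigl(\int_\Sigma f\tr B\Bigr)^2 ,
\]
where the derivatives are those of $\Sigma$.
\end{lemma}
{\bf Proof.}
Let $\mu$ be the mean value of $f\tr B$, and solve $\Delta w=f\tr B-\mu$. The symmetric tensor $X:=fB-\nabla^2w$ has trace $\mu$, so that $(\tr X)^2-|X|^2\le\frac{n-1}n\mu^2$. We integrate this inequality and use Bochner's formula and $\operatorname{div}T_B=0$:
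\begin{align*}
\frac{n-1}n\mu^2A&\ge\int_\Sigma\Bigl[\bigl((\tr B)^2-|B|^2\bigr)f^2-2f\langle T_B,\nabla^2w\rangle+(\Delta w)^2-|\nabla^2w|^2\Bigr]\\
&=\int_\Sigma\Bigl[\bigl((\tr B)^2-|B|^2\bigr)f^2+2\langle T_B\nabla f,\nabla w\rangle+\Ric(\nabla w,\nabla w)\Bigr].
\end{align*}
The sum of the last two terms is at least $-\Ric^{-1}(T_B\nabla f,T_B\nabla f)$. \quad$\Box$

\begin{lemma}\label{L32}
Let $F(y,\tau)\in\cA^\infty$ on $\HH^N\times\R$, and suppose that $Q[F](Y,Z,0)>0$ whenever $(Y,Z)\ne0$. Assume that, for $\tau$ in an open interval, the set $\{F(\cdot,\tau)\le1\}$ is compact and $\min F(\cdot,\tau)<1$. Let $V(\tau)$, $A(\tau)$ and $f$ be its volume, its boundary area and the normal speed of its boundary $\Sigma$. Then
\begin{equation}\label{smooth}
V''\le\int_\Sigma Hf^2,\qquad\bigl(A^{1/n}\bigr)''\le A^{1/n}\Bigl(\frac{V'}A\Bigr)^2 .
\end{equation}
\end{lemma}
{\bf Proof.}
By convexity, $\nabla F\ne0$ on $\Sigma=\{F(\cdot,\tau)=1\}$. Let $Y$ and $W$ be tangent to $\Sigma$. We have $\nabla^2F(Y,Y)=|\nabla F|\,\II(Y,Y)$. Differentiating the identity $dF(f\nu,1)=0$ along the normal motion and along $Y$, we find
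\[
D^2F\bigl((f\nu,1),(f\nu,1)\bigr)=-|\nabla F|\,\dot f,\qquad D^2F\bigl((f\nu,1),(Y,0)\bigr)=-|\nabla F|\langle\nabla^\Sigma f,Y\rangle .
\]

Define $Z$ by $ZX:=\langle W,X\rangle\nu-\langle\nu,X\rangle W$. Then $|Z|=|W|$ and
\[
\sum_i\nabla^2F(Ze_i,Ze_i)=\nabla^2F(W,W)+|W|^2\nabla^2F(\nu,\nu).
\]
So the second line of \eqref{Q} equals $|\nabla F|\,T(W,W)/(n-1)$. It follows that
\begin{align}
\frac{Q[F](Y,Z,0)}{|\nabla F|}&=\II(Y,Y)+2\langle Y,W\rangle+\frac{T(W,W)}{n-1},\label{q0}\\
\frac{Q[F](f\nu+Y,Z,1)}{|\nabla F|}&=-\dot f-2\langle\nabla^\Sigma f,Y\rangle+\frac{Q[F](Y,Z,0)}{|\nabla F|}.\label{q1}
\end{align}
The form \eqref{q0} is positive definite. By \eqref{gauss}, this implies $T_i>0$ and $\Ric_i>0$.

Work in the principal directions and let $f_i$ be the components of $\nabla^\Sigma f$. In \eqref{q1}, which is nonnegative, choose $Y_i=T_if_i/\Ric_i$ and $W_i=-(n-1)Y_i/T_i$. This gives
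\begin{equation}\label{acc}
\dot f\le-\sum_i\frac{T_i}{\Ric_i}f_i^2\le0 .
\end{equation}
The first inequality in \eqref{smooth} now follows from \eqref{var}.

By \eqref{gauss} we have $HT_i-\Ric_i=T_i^2+n-1$. Hence \eqref{var} and \eqref{acc} give
\[
A''\le\int_\Sigma\Bigl[(H^2-|\II|^2)f^2-\sum_i\frac{T_i^2}{\Ric_i}f_i^2\Bigr]+\int_\Sigma\Bigl[nf^2-(n-1)\sum_i\frac{f_i^2}{\Ric_i}\Bigr].
\]
We apply Lemma~\ref{L31} with $B=\II$ to the first integral and with $B=\mathrm{Id}$ to the second. The result is
\[
A''\le\frac{n-1}n\frac{(A')^2}A+n\frac{(V')^2}A,
\]
which is equivalent to the second inequality in \eqref{smooth}. \quad$\Box$
\medskip

In the next three lemmas we work under the following condition.
\begin{itemize}
\item[(C)] $\Phi\in\cA^\infty$ on $\HH^N\times\R$, and $J$ is a bounded open interval. There are $L,a>0$ such that $\Omega(t)\subset B(o,L)$ and $\min\Phi(\cdot,t)\le-a$ for all $t\in J$.
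\end{itemize}
Define
\[
\delta(y,t):=d\bigl(y,\HH^N\setminus\Omega(t)\bigr),\qquad\iota(t):=\max\delta(\cdot,t),\qquad D:=\{(t,s)\mid t\in J,\ 0<s<\iota(t)\}.
\]
For $s>0$, the set $K(t,s):=\{y\mid\delta(y,t)\ge s\}$ is the inner parallel set of $\Omega(t)$. Let $V(t,s)$ be its volume. On $D$, let $A(t,s)$ be its boundary area and put $\rho:=A^{1/n}$.

We approximate $K(t,s)$ by the sets $K_q(t,s):=\{y\mid F_q(y,t,s)\le1\}$, where
\[
F_q(y,t,s):=M[e^{q\Phi}](y,t,s)+\frac1q\cosh d(o,y),\qquad q=1,2,\dots
\]
By Lemmas~\ref{L21} and \ref{L22}, $F_q\in\cA^\infty$, and $Q[F_q](Y,Z,0)>0$ for $(Y,Z)\neq0$.

If $\delta(y,t)>s$, then $\Phi(\cdot,t)<0$ on $B(y,s)$. If $\delta(y,t)<s$, then $\Phi(\cdot,t)$ is positive somewhere on $\partial B(y,s)$, because $\Omega(t)$ is convex. Therefore, for $t\in J$ and $s>0$,
\begin{equation}\label{conv}
F_q\to0\ \mbox{ on }\{\delta>s\},\qquad F_q\to\infty\ \mbox{ on }\{\delta<s\},
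\end{equation}
locally uniformly in $(y,t,s)$ as $q\to\infty$.

\begin{lemma}\label{L33}
Assume {\rm(C)}.
\begin{itemize}
\item[{\rm(i)}] There is $M_0>0$ such that $K(t,s+M_0|t-t'|)\subset K(t',s)$ for all $t,t'\in J$ and $s>0$.
\item[{\rm(ii)}] The set $D$ is open and convex, and $K(p)$ is a convex body for $p\in D$. The function $A$ is continuous on $D$, and
\[
V(t,s)=\int_s^{\iota(t)}A(t,u)\,du,\qquad|\Omega(t)|=\int_0^{\iota(t)}A(t,u)\,du .
\]
\end{itemize}
\end{lemma}
{\bf Proof.}
(i) Suppose that $B(z,\eta)\subset\Omega(t)$. Take a geodesic from a minimum point of $\Phi(\cdot,t)$ to $z$, and prolong it by the length $\eta$. It stays in $\Omega(t)$, so its length is at most $2L$. By convexity, $\Phi(z,t)\le-a\eta/(2L)$.

Let $C$ bound $|\partial_t\Phi|$ on $B(o,L)\times J$, and put $M_0:=2LC/a+1$. Then $B(z,M_0|t-t'|)\subset\Omega(t)$ implies $z\in\Omega(t')$. For $y\in K(t,s+M_0|t-t'|)$ this applies to every $z\in B(y,s)$, and (i) follows.

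(ii) Let $\delta(y_i,t_i)>s_i>0$ for $i=0,1$. By \eqref{conv}, $F_q(y_i,t_i,s_i)\le1$ for large $q$. As $F_q$ is convex, the same bound holds on the geodesic joining these two points. Using \eqref{conv} again, we get $\delta\ge s$ on this geodesic. Thus $\delta$ is concave on $\{\delta>0\}\subset\HH^N\times J$.

It follows that $\iota$ is concave and that $D$ is open and convex. It also follows that, for $(t,s)\in D$, the set $K(t,s)$ is a convex body with boundary $\{\delta(\cdot,t)=s\}$, and that it depends continuously on $s$. By (i) it depends continuously on $(t,s)$, and hence so does $A$. Since $|\nabla\delta|=1$ a.e.\ in $\Omega(t)$, the two integral formulas follow from the coarea formula. \quad$\Box$

\begin{lemma}\label{L34}
Assume {\rm(C)}. Then $V$ is locally semiconcave in $D$. On every segment $\tau\mapsto p_0+\tau(\alpha,\beta)$ in $D$ we have
\begin{equation}\label{weak}
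|V'|\le(M_0|\alpha|+|\beta|)A\quad\mbox{a.e.},\qquad\rho''\le\rho\,\Bigl(\frac{V'}A\Bigr)^2\quad\mbox{in the sense of distributions}.
\end{equation}
\end{lemma}
{\bf Proof.}
The first inequality follows from Lemma~\ref{L33}~(i) and $\partial_sV=-A$.

Let $E\subset D$ be compact and convex. Choose $\varepsilon>0$ such that the closed $\varepsilon$-neighborhood $E'$ of $E$ lies in $D$. By \eqref{conv} and convexity, for large $q$ and all $p\in E'$ we have $\min F_q(\cdot,p)<1$ and $K_q(p)\subset B(o,L+1)$. Moreover $K_q(p)\to K(p)$ in the Hausdorff distance. So the volume $V_q$ and the boundary area $A_q$ of $K_q$ converge boundedly to $V$ and $A$ on $E$.

We next bound the normal speed. Let $p\in E$, $y\in\partial K_q(p)$, and let $e\in\R^2$ be a unit vector. Pick $z_\pm\in K_q(p\pm\varepsilon e)$. By convexity,
\[
0\ge F_q(z_\pm,p\pm\varepsilon e)-F_q(y,p)\ge-|\nabla F_q|\,d(y,z_\pm)\pm\varepsilon\,\partial_eF_q .
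\]
Hence the normal speed $f=-\partial_eF_q/|\nabla F_q|$ satisfies $|f|\le(2L+2)/\varepsilon$.

We now apply Lemma~\ref{L32} along lines in the $p$-plane. Since $\int H$ is bounded (Section~2.1), the Hessian of $V_q$ is bounded above on $E$, independently of $q$. Therefore $V$ is semiconcave on $E$, and $V_q'\to V'$ a.e.\ on every segment in $E$. Furthermore $|V_q'/A_q|\le\max|f|$ is uniformly bounded. By dominated convergence, the second inequality in \eqref{smooth} passes to the limit. \quad$\Box$

\begin{lemma}\label{L35}
Assume {\rm(C)}. Then $R(t):=\rad\Omega(t)$ is concave on $J$.
\end{lemma}
{\bf Proof.}
Since $\Phi$ is smooth and $\nabla\Phi\neq0$ on $\partial\Omega(t)$, the function $R$ is smooth. So it suffices to show that $R''\le0$ a.e.

For $0<r<R(t)$, define $S(t,r)\in(0,\iota(t))$ by $V(t,S(t,r))=I(r)$. Then $S(t,r)\to0$ as $r\to R(t)$. By Lemma~\ref{L33} and \eqref{iso}, wherever the terms are defined,
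\begin{equation}\label{S}
-\partial_rS=\frac{I'(r)}{A(t,S)}\in(0,1],\qquad|S(t,r)-S(t',r)|\le M_0|t-t'| .
\end{equation}
The function $V$ is differentiable a.e.\ in $D$. By Fubini's theorem, almost every $t\in J$ has the property that $V$ is differentiable at $(t,S(t,r))$ for a.e.\ $r\in(0,R(t))$. Fix such a $t$. Below, $h>0$ is small, and $C$ denotes constants independent of $h$ and $r$.

\emph{Step 1: matching the volumes.} Define $R_h$ and $\varepsilon=\varepsilon(h)$ by
\[
R(t\pm h)=R_h\pm\varepsilon\sinh R_h .
\]
Then $R_h=\frac12(R(t+h)+R(t-h))$ and $|\varepsilon|\le Ch$. For $0<r<R_h$ put
\[
r_\pm:=r\pm\varepsilon\sinh r,\qquad s_\pm:=S(t\pm h,r_\pm),\qquad m:=\frac{s_++s_-}2 .
\]
The maps $r\mapsto r_\pm$ are increasing from $(0,R_h)$ onto $(0,R(t\pm h))$. By \eqref{S} we have $|s_+-s_-|\le Ch$ and
\[
-\frac{ds_\pm}{dr}=\frac{X_\pm}{\rho_\pm^n},\qquad X_\pm:=I'(r_\pm)(1\pm\varepsilon\cosh r),\qquad\rho_\pm:=\rho(t\pm h,s_\pm).
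\]
In particular $m$ is decreasing in $r$. Since $D$ is convex, $(t,m)\in D$. Lemma~\ref{L33}~(ii) therefore gives
\begin{equation}\label{lower}
I(R(t))\ge\int_0^{R_h}A(t,m)\,|m'|\,dr .
\end{equation}

\emph{Step 2: the loss.} Parametrize the segment from $(t-h,s_-)$ to $(t+h,s_+)$ by $\tau\in[-1,1]$. Let $k=k(h,r)$ be the essential supremum of $(V'/A)^2$ on it. By \eqref{weak}, $k\le Ch^2$ and $\rho''\le k\rho$. Comparison with the solution of $w''=kw$ having the same boundary values gives $\rho(t,m)\ge(\rho_++\rho_-)/(2\cosh\sqrt k)$. Hence
\begin{equation}\label{loss}
A(t,m)\ge\Bigl(1-\frac n2k\Bigr)\Bigl(\frac{\rho_++\rho_-}2\Bigr)^n .
\end{equation}

Now fix $r$ such that $V$ is differentiable at $p:=(t,S(t,r))$. As $h\to0$, the segment has length $O(h)$ and shrinks to $p$. Since $V$ is semiconcave, its supergradients at points of the segment converge uniformly to its gradient at $p$. Thus $V'(\tau)$ differs by $o(h)$, uniformly in $\tau$, from its mean value
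\[
\frac{I(r_+)-I(r_-)}2=\varepsilon I'(r)\sinh r+o(h).
\]
On the segment, $A$ converges to $A(p)$, and $A(p)\ge I'(r)$ by \eqref{iso}. Consequently
\begin{equation}\label{k}
k(h,r)\le\varepsilon^2\sinh^2r+o(h^2)\quad\mbox{as $h\to0$, for a.e.\ }r .
\end{equation}

\emph{Step 3: the gain.} By H\"older's inequality,
\[
\Bigl(\frac{\rho_++\rho_-}2\Bigr)^n|m'|=\Bigl(\frac{\rho_++\rho_-}2\Bigr)^n\,\frac12\Bigl(\frac{X_+}{\rho_+^n}+\frac{X_-}{\rho_-^n}\Bigr)\ge\Bigl(\frac{X_+^{1/N}+X_-^{1/N}}2\Bigr)^N .
\]
Uniformly in $r\in(0,R_h)$ we have
\[
\frac{\sinh r_\pm}{\sinh r}=1\pm\varepsilon\cosh r+\frac{\varepsilon^2}2\sinh^2r+O(h^3).
\]
Since $I'$ is a multiple of $\sinh^n$ and $N=n+1$, it follows that
\[
\Bigl(\frac{X_\pm}{I'(r)}\Bigr)^{1/N}=1\pm\varepsilon\cosh r+\frac n{2N}\varepsilon^2\sinh^2r+O(h^3).
\]
Combining these estimates with \eqref{loss}, we obtain
\begin{equation}\label{gain}
\frac{A(t,m)\,|m'|}{I'(r)}\ge1-\frac n2\bigl(k-\varepsilon^2\sinh^2r\bigr)-Ch^3 .
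\end{equation}

\emph{Step 4: conclusion.} Consider
\[
e_h(r):=h^{-2}\max\Bigl\{0,\ 1-\frac{A(t,m)|m'|}{I'(r)}\Bigr\}.
\]
By \eqref{gain} and $k\le Ch^2$, we have $e_h\le C$. By \eqref{gain} and \eqref{k}, $e_h(r)\to0$ for a.e.\ $r$. So \eqref{lower} and dominated convergence give $I(R(t))\ge I(R_h)-o(h^2)$. This means that $R(t+h)+R(t-h)-2R(t)\le o(h^2)$, that is, $R''(t)\le0$. \quad$\Box$
\medskip

We can now prove the main results.
\medskip

\noindent{\bf Proof of Theorem~\ref{T2}.}
(i) Let $L$ be so large that $B(o,L)$ meets $\Omega(0)$ and $\Omega(1)$. Put $E:=B(o,L+1)\times[-1,2]$. Choose $\chi\ge0$ as in Lemma~\ref{L21}~(ii), with $\chi=0$ on $[0,L]$ and $\chi(L+1)>3+\max_E|\Phi|$. Given $\eta\in(0,1)$, take $\Phi_\eta\in\cA^\infty$ with $|\Phi_\eta-\Phi|\le\eta$ on $E$, and set
\[
\Phi^*:=\Phi_\eta+\chi(d(o,\cdot))-2\eta\in\cA^\infty,\qquad\Omega^*(t):=\{\Phi^*(\cdot,t)\le0\}.
\]
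For $t=0,1$, the function $\Phi^*(\cdot,t)$ is negative on $\Omega(t)\cap B(o,L)$. For $t\in[-1,2]$, it is positive on $\partial B(o,L+1)$. By convexity and continuity, $\Phi^*$ satisfies (C) on an interval $J\supset[0,1]$, with $\Omega^*(t)\subset B(o,L+1)$.

In particular $\Omega^*(\lambda)\subset\{\Phi(\cdot,\lambda)\le3\eta\}\cap B(o,L+1)$. Lemma~\ref{L35} therefore gives
\begin{multline*}
\rad\bigl(\{\Phi(\cdot,\lambda)\le3\eta\}\cap B(o,L+1)\bigr)\\
\ge(1-\lambda)\rad\bigl(\Omega(0)\cap B(o,L)\bigr)+\lambda\rad\bigl(\Omega(1)\cap B(o,L)\bigr).
\end{multline*}
Letting $\eta\to0$ and then $L\to\infty$, we obtain \eqref{BM}.

(ii) Admissibility is preserved under affine changes of $t$, so it suffices to consider the points $t=0,\lambda,1$. For $\eta>0$, the function $\tilde\Phi:=\Phi+\eta\cosh d(o,\cdot)$ is admissible. Its sublevel sets in $y$ are bounded, because a convex function decreases at most linearly. Put $v_t(u):=|\{\tilde\Phi(\cdot,t)\le u\}|$.

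Apply (i) to $\tilde\Phi-(1-t)u_0-tu_1$. Since $I$ is log-concave, we get
\[
v_\lambda\bigl((1-\lambda)u_0+\lambda u_1\bigr)\ge v_0(u_0)^{1-\lambda}v_1(u_1)^\lambda\quad\mbox{for}\quad u_0,u_1\in\R .
\]
Moreover $\int e^{-\tilde\Phi(y,t)}\,dy=\int_\R e^{-u}v_t(u)\,du$. The one-dimensional Pr\'ekopa--Leindler inequality \cite{P} now gives the assertion for $\tilde\Phi$. We conclude by monotone convergence as $\eta\to0$. \quad$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
We may assume that $\Psi\not\equiv\infty$. Extend $\Psi$ to $\R^m\times\R^k$ by replacing each of the first $m$ variables by its positive part. Let $\Psi_l$ be the infimal convolution of $\Psi$ with $l|\cdot|$. For large $l$ it is convex, Lipschitz and nondecreasing in the first $m$ variables. Moreover $\Psi_l$ increases to $\Psi$.

Let $(x_1(\lambda),\dots,x_m(\lambda),t(\lambda))$ be a geodesic. By Lemma~\ref{L21}, the function
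\[
\Psi_l\bigl(d(y,x_1(\lambda)),\dots,d(y,x_m(\lambda)),t(\lambda)\bigr)+\eta\cosh d(o,y)
\]
is admissible in $(y,\lambda)$ for every $\eta>0$, so Theorem~\ref{T2}~(ii) applies to it. We let $l\to\infty$ by dominated convergence, and then $\eta\to0$ by monotone convergence. \quad$\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{C1}.}
After changing $g$ at no more than one point, we may assume that $-\log g$ is lower semicontinuous. Apply Theorem~\ref{T1} to $\Psi(a_1,\dots,a_m)-\log g(a_{m+1})$, keeping $x_1,\dots,x_m$ fixed.

For the last assertion, restrict a radial log-concave function to a geodesic through $o$. The restriction is even and log-concave. Hence the function is a nonincreasing log-concave function of $d(o,\cdot)$, and the first assertion applies. \quad$\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{C2}.}
For a finite index set, apply Theorem~\ref{T2}~(i) to the admissible function
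\[
\max_j\bigl[d(y,x_j(t))-(1-t)R_j(0)-tR_j(1)\bigr].
\]
Its sublevel set at level $0$ equals $\Omega(t)$ for $t=0,1$, and is contained in $\Omega(\lambda)$ for $t=\lambda$.

In general, $\Omega(\lambda)$ is already the intersection of a countable subfamily of the balls. Passing to a subfamily can only enlarge $\Omega(0)$ and $\Omega(1)$. So the result follows from the finite case and the continuity of the measure along decreasing sequences of compact sets. \quad$\Box$

\section{Proof of Theorem~\ref{T3}}

We use the disc model with $o=0$, and first place the four foci at infinity. Let
\[
\sigma:=\tfrac12,\qquad\xi_1:=e^{i\pi/6},\qquad\xi_2:=-e^{-i\pi/6},\qquad\xi_3:=\overline{\xi_1},\qquad\xi_4:=\overline{\xi_2}.
\]
The corresponding Busemann functions are $b_j(z)=\log\bigl(|z-\xi_j|^2/(1-|z|^2)\bigr)$. Define
\[
\Phi(z,t):=\max\Bigl\{\frac{b_1+b_2}2+t,\ \frac{b_3+b_4}2-t\Bigr\}=\log\frac{\mu_t(z)}{1-|z|^2},
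\]
where
\[
\mu_t(z):=\max\bigl\{e^t|z-\xi_1||z-\xi_2|,\ e^{-t}|z-\xi_3||z-\xi_4|\bigr\}.
\]
The function $\mu_t$ is continuous and positive on the closed disc. On the unit circle,
\[
\mu_t(e^{i\theta})=2\max\{e^t|\sin\theta-\sigma|,\ e^{-t}|\sin\theta+\sigma|\}.
\]

\begin{lemma}\label{L41}
Put $\alpha(t):=\int_0^{2\pi}2\,d\theta/\mu_t(e^{i\theta})$. Then $\alpha(t_0)=\alpha(-t_0)>\alpha(0)$ for all small $t_0>0$.
\end{lemma}
{\bf Proof.}
Let $|\tanh t|<\sigma$. The difference of the squares of the two entries of the maximum is
\[
4(\sin\theta\sinh t-\sigma\cosh t)(\sin\theta\cosh t-\sigma\sinh t),
\]
and the first bracket is negative. So the second entry is the larger one exactly when $\sin\theta>\sigma\tanh t$. Therefore
\[
\alpha(t)=e^tG(t)+e^{-t}G(-t),\qquad G(t):=\int_\beta^{\pi-\beta}\frac{d\theta}{\sigma+\sin\theta},\qquad\beta:=\arcsin(\sigma\tanh t).
\]
Differentiation gives
\[
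G'(t)=-\frac{2(1-\tanh t)}{\sqrt{1-\sigma^2\tanh^2t}},
\]
so that $G'(0)=-2$ and $G''(0)=2$. Hence $\alpha$ is even and $\alpha''(0)=2(G(0)-2)$. This is positive, because $\sigma<1$ implies
\[
G(0)>\int_0^\pi\frac{d\theta}{1+\sin\theta}=2 .\quad\Box
\]

\noindent{\bf Proof of Theorem~\ref{T3}.}
In the coordinates $w=1-|z|^2$ and $\theta=\arg z$, the area element is $2w^{-2}\,dw\,d\theta$. The set $\{\Phi(\cdot,t)\le R\}$ is given by $w\ge e^{-R}\mu_t(z)$. By the uniform continuity and positivity of $\mu_t$,
\[
\lim_{R\to\infty}e^{-R}\,|\{\Phi(\cdot,t)\le R\}|=\lim_{R\to\infty}e^{-R}\,|\{\Phi(\cdot,t)<R\}|=\alpha(t).
\]
By Lemma~\ref{L41}, we can therefore fix $t_0>0$ and $R>0$ such that
\begin{equation}\label{strict}
|\{\Phi(\cdot,0)\le R\}|<|\{\Phi(\cdot,\pm t_0)<R\}| .
\end{equation}

Let $x_j$ be the point at distance $\ell$ from $o$ on the ray to $\xi_j$, and put $L:=2\ell+2R$. As $\ell\to\infty$, the function $d(\cdot,x_j)-\ell$ decreases to $b_j$. So the sets $\Omega(t)$ of the theorem increase with $\ell$. They are contained in $\{\Phi(\cdot,t)\le R\}$, and their union contains $\{\Phi(\cdot,t)<R\}$. By \eqref{strict}, $|\Omega(0)|<|\Omega(\pm t_0)|$ for large $\ell$.

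Finally, $|\Omega(t)|$ is the integral in Theorem~\ref{T1} for the function $\Psi$ which equals $0$ on the convex set $\{a_1+a_2\le L-2t,\ a_3+a_4\le L+2t\}$ and $\infty$ elsewhere. \quad$\Box$

\appendix
\section{Appendix}

For two radial functions the failure described in Theorem~\ref{T3} does not occur. The reason is a reflection symmetry, which allows the use of logarithmic coordinates as in \cite{CFM}.

\begin{proposition}
The convolution of two integrable radial log-concave functions on $\HH^2$ is log-concave.
\end{proposition}
{\bf Proof.}
Write the two functions as $e^{-U_1(d(o,\cdot))}$ and $e^{-U_2(d(o,\cdot))}$, with $U_1$ and $U_2$ convex and nondecreasing. We use the upper half-plane with $o=(0,1)$. The distance $\phi(u,a,b)$ between $(\pm e^u,e^a)$ and $(0,e^b)$ satisfies
\[
2\cosh\phi=2\cosh(a-b)+e^{2u-a-b}.
\]
Hence $e^{\phi/2}$ is the operator norm of the unimodular matrix
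\[
\begin{pmatrix}e^{(a-b)/2}&e^{u-(a+b)/2}\\0&e^{(b-a)/2}\end{pmatrix}.
\]
Since the entries are nonnegative, this norm is a supremum of linear combinations of the entries with nonnegative coefficients. It is therefore log-convex in $(u,a,b)$, which means that $\phi$ is convex.

The value of the convolution at $(0,e^b)$ is
\[
2\int_{\R^2}\exp\bigl[-U_1(\phi(u,a,0))-U_2(\phi(u,a,b))+u-a\bigr]\,du\,da .
\]
By assertion (b) of Section~1, this is log-concave in $b$. The convolution is radial, so it is a nonincreasing log-concave function of $d(o,\cdot)$. As $d(o,\cdot)$ is convex, the convolution is log-concave on $\HH^2$. \quad$\Box$

\end{document}
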